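# Density, unbinding and screening of dislocations in the ground state of the solid-on-solid model on a disordered substrate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the solid-on-solid (SOS) model on a two-dimensional disordered substrate at zero temperature, allowing any number of dislocations with core energy $E_c$. We prove that their density is positive for every $E_c$ and equals $\exp[-(1+o(1))(3\pi E_c)^{2/3}]$ as $E_c\to\infty$. The dislocations are unbound: a typical one lies at distance $\xi^{1+o(1)}$ from the nearest one of opposite sign, where $\ln\xi=\frac12(3\pi E_c)^{2/3}$. An extra fixed pair is screened, and costs $(2+o(1))E_c$ at every separation. The proofs use a comparison principle for minimum-cost flows, with test configurations whose law is given exactly by a uniform spanning tree.

## I. Introduction

A crystal surface on a disordered substrate is expected to be superrough at low temperature, provided dislocations are excluded [2]. Ground state computations [1,3–5] indicate that dislocations proliferate once they are allowed. Pfeiffer and Rieger [1] fitted their density in the SOS model to $\exp[-(E_c/E_0)^\alpha]$, and an approximate renormalization argument predicts $\alpha=2/3$ [6].

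In this paper we prove this law for the fully interacting system and determine its constant, $E_0=1/(3\pi)$. We also prove unbinding and screening.

The model has heights $h_i=n_i+d_i$ on an $L\times L$ lattice with periodic boundary conditions. The $n_i$ are integers and the $d_i$ are independent and uniform on $[0,1]$. As in [1], we pass to the dual lattice, with sites $x,y,z$. A *flow* is an antisymmetric function on its oriented edges. We write
$$\operatorname{div}j(x)=\sum_{y\sim x}j(x,y),\qquad \nabla f(x,y)=f(x)-f(y),\qquad \Delta=\operatorname{div}\nabla .$$
Norms and scalar products count each edge once.

The substrate defines the divergence-free flow $a=d_{\rm left}-d_{\rm right}$. A configuration is a flow $j$ of height differences such that $j-a$ is integer valued. Its Burgers charge is $q=\operatorname{div}j$, and its energy is
$$H(j)=\|j\|^2+E_c\|q\|_1. \tag{1}$$
Dislocations are counted with multiplicity $|q|$. Their density is $\rho=L^{-2}\,\mathbb E\|q\|_1$, evaluated in a ground state. Ties between ground states may be broken by any rule.

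We abbreviate $E=E_c$ and set
$$\ell=\ln\xi=\tfrac12(3\pi E)^{2/3},\qquad\text{so that}\qquad E=\frac{2\sqrt2}{3\pi}\,\ell^{3/2}. \tag{2}$$
In the theorems, $0<\varepsilon<1$ is fixed and $E\to\infty$. The errors are uniform in $L\ge\xi^{1+\varepsilon}$.

**Theorem 1 (density).** We have
$$\rho=\xi^{-2+o(1)}=\exp\big[-(1+o(1))(3\pi E_c)^{2/3}\big].$$
With probability $1-o(1)$, every ground state has a dislocation in a given box of side $\xi^{1+\varepsilon}$. Moreover, $\liminf_{L\to\infty}\rho>0$ for every fixed $E_c>0$.

**Theorem 2 (unbinding).** Call a dislocation exceptional if its distance to the nearest dislocation of opposite sign lies outside $[\xi^{1-\varepsilon},\xi^{1+\varepsilon}]$. The mean density of exceptional dislocations is at most $\xi^{-\varepsilon+o(1)}\rho$.

**Theorem 3 (screening).** Define the cost of an extra pair fixed at $x\ne y$ by
$$\Delta E_{\rm fix}=2E+\min_j\big(\|j\|^2+E\|\operatorname{div}j-\delta_x+\delta_y\|_1\big)-\min_jH(j).$$
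Then $\mathbb E\,|\Delta E_{\rm fix}-2E|=o(E)$, uniformly in $x$ and $y$.

Sections II and III construct test configurations and estimate their potentials. Section IV proves the theorems, and Section V compares them with earlier work.

## II. Defects and their potential in the SOS model

Add a vertex joined to every site $x$ by an edge carrying the flow $q(x)$ at cost $E|q(x)|$. Then (1) is a minimum-cost circulation problem with convex costs. Its optimality conditions [7] state that $j$ is a ground state if and only if there is a *potential* $\psi$ with
$$|2j-\nabla\psi|\le1,\qquad |\psi|\le E,\qquad \psi(x)=-E\operatorname{sgn}q(x)\ \text{ when } q(x)\neq0. \tag{3}$$
These conditions say that every term is minimal in
$$H(j)=\sum_e\big(j^2-j\nabla\psi\big)(e)+\sum_x\big(E|q|+\psi q\big)(x).$$
Hence all ground states have the same set of potentials. This set is closed under pointwise maxima and minima. Condition (3) also gives $|q|\le2$: at a positive charge $\psi$ is minimal, so all four outgoing flows are at most $1/2$, and negative charges are symmetric.

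An additional unit of flow from $x$ to $y$ follows a shortest path in the residual network [7]. The potentials are the feasible points of the dual of this shortest-path problem, so
$$\Delta E_{\rm fix}-2E=\max_\psi\,[\psi(x)-\psi(y)]. \tag{4}$$
The symmetry $d\mapsto1-d$ reverses the signs of $a,j,q$ and $\psi$.

Let $\Lambda$ be a square box with outer boundary $\partial\Lambda$. Its edges are those with at least one end in $\Lambda$. A pair $(j,\psi)$ is *balanced* if, on these edges, $j-a$ is integer valued and $\sigma=2j-\nabla\psi$ satisfies $|\sigma|\le1$. It is *rooted* if, in addition, from every site some path leads to $\partial\Lambda$ with $\sigma=1$ at each step.

**Lemma 1 (comparison).** Let $(j,\psi)$ and $(j',\psi')$ be balanced, with $\psi'\le\psi$ on $\partial\Lambda$. Put $U=\{x\in\Lambda:\psi'(x)>\psi(x)\}$. Then
$$\sum_U\operatorname{div}j'\ \ge\ \sum_U\operatorname{div}j.$$
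The inequality is strict if $U\neq\emptyset$ and $(j',\psi')$ is rooted.

*Proof.* On an edge leaving $U$ we have $\nabla(\psi'-\psi)>0$, so $2(j'-j)>\sigma'-\sigma\ge\sigma'-1$. Since $j'-j$ is an integer, it is nonnegative, and it is positive when $\sigma'=1$. Sum over the edges leaving $U$. In the rooted case, one of them has $\sigma'=1$. ∎

Let $G$ be the inverse of $\Delta$ in $\Lambda$ with zero boundary values. Identify $\partial\Lambda$ to a single root, and let $T$ be a uniform spanning tree of the resulting graph. Put $\sigma=1$ on the edges of $T$, oriented towards the root. On the other edges let $\sigma$ be independent and uniform on $(-1,1)$. Define
$$\chi=-G\operatorname{div}\sigma .$$

**Lemma 2 (test configurations).** For every deterministic integer charge $p$ on $\Lambda$ there is a rooted pair $(j_p,\phi_p)$, determined by the substrate around $\Lambda$, such that

- $\operatorname{div}j_p=p$ in $\Lambda$, and $\phi_p=0$ on $\partial\Lambda$;
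- $\chi_p:=\phi_p-2Gp$ has the same law as $\chi$.

If $p'\le p$, then $\phi_{p'}\le\phi_p$.

*Proof.* Let $\mathcal F$ be the space of real flows that are divergence-free in $\Lambda$, and let $\mathcal F_{\mathbb Z}$ be its integer lattice. By planarity, $d\mapsto a$ induces a surjective homomorphism of tori onto $\mathcal F/\mathcal F_{\mathbb Z}$. Thus $a$ is uniform modulo $\mathcal F_{\mathbb Z}$. The shortest element $j$ of $a+\mathcal F_{\mathbb Z}$ is therefore uniform in the Voronoi cell of this lattice. We use the decomposition of the cell by spanning trees [8], and include its proof.

Give each oriented edge $e$ the length $1-2j(e)$. Minimality of $j$ excludes negative cycles. Let $-\phi(x)$ be the distance from $x$ to the root. Then $\sigma=2j-\nabla\phi$ satisfies $|\sigma|\le1$, and $\sigma=1$ on a shortest-path tree. Also $\phi=-G\operatorname{div}\sigma$ and $j=\frac12\Pi\sigma$, where $\Pi$ is the orthogonal projection onto $\mathcal F$.

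Conversely, suppose $\sigma=1$ on a tree $T$ and $|\sigma|<1$ elsewhere, and put $j=\frac12\Pi\sigma$. The edge lengths then differ from $1-\sigma\ge0$ by a gradient. So $j$ lies in the Voronoi cell and $T$ is its unique shortest-path tree. The cell is therefore tiled by one parallelepiped for each $T$.

This parallelepiped is spanned by the vectors $\Pi 1_e$, $e\notin T$. They are dual to the fundamental cycles of $T$, which form a basis of $\mathcal F_{\mathbb Z}$. All tiles consequently have the same volume. This proves the lemma for $p=0$.

For general $p$, choose an integer flow $m$ with divergence $p$. The flow $a+m-\nabla Gp$ is again uniform in $\mathcal F/\mathcal F_{\mathbb Z}$. Construct $(j,\phi)$ for it, and set $j_p=j+\nabla Gp$ and $\phi_p=\phi+2Gp$. The monotonicity in $p$ follows from the strict case of Lemma 1. ∎

## III. Single defect

The quantity $-\chi_0(x)$ is the elastic and pinning energy of one negative dislocation at $x$. We need the extremes of this field, including a large-deviation bound.

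Let $\eta>0$ be small and fixed. A box has *scale* $s$ if its side is $2^{\lfloor s\log_2\xi\rfloor}$. For such a box $B$, let $B^+$ be a concentric box of scale $s+\eta$. All scales are at most $2$. The letter $C$ denotes absolute constants, while $O(\cdot)$ and $o(\cdot)$ may depend on fixed parameters. All statements are for large $E$.

We use the following standard facts [9]. The potential kernel $g$ of $\mathbb Z^2$ satisfies $g(0)=0$, $\Delta g=-\delta_0$ and
$$g(z)=\tfrac1{2\pi}\ln|z|+c_0+O(|z|^{-2}),\qquad c_0>\tfrac14 .$$
In a box, $G(x,x)=\frac1{2\pi}\ln\operatorname{dist}(x,\partial\Lambda)+O(1)$. In particular $G\le\ell$. For $\Lambda=B^+$,
$$G(x,y)=\frac1{2\pi}\ln\frac{\xi^{s+\eta}}{1+|x-y|}+O(1)\qquad(x\in B,\ y\in\Lambda). \tag{5}$$

### A. Exponential moments

For $u$ vanishing outside $\Lambda$, put $X(u)=\langle\chi,\Delta u\rangle=-\langle\sigma,\nabla u\rangle$. Thus $\chi(x)=X(G(x,\cdot))$. Averaging over the edges outside the tree gives
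$$\mathbb E[e^{X(u)}\mid T]=e^{-2\sum_z u(z)}\prod_{\{z,z'\}\in T}e^{u(z)+u(z')}\prod_{e\notin T}\frac{\sinh\nabla u(e)}{\nabla u(e)}. \tag{6}$$
The last product lies between $1$ and $e^{\|\nabla u\|^2/6}$.

The Laplacian with conductances $e^{u(z)+u(z')}$ equals $e^u(\Delta+V)e^u$, where
$$V=-\Delta u+W,\qquad W(z)=\sum_{z'\sim z}\big(e^{u(z')-u(z)}-1-u(z')+u(z)\big)\ge0.$$
In particular $\Delta+V$ is positive definite. Put $F(V)=\ln\det(\Delta+V)-\ln\det\Delta$. The matrix-tree theorem yields
$$0\le\ln\mathbb Ee^{X(u)}-F(V)\le\|\nabla u\|^2/6. \tag{7}$$
Concavity of $\ln\det$ and the bound $G\le\ell$ give
$$F(V)\le F(W')+\ell\,\|V-W'\|_1\qquad\text{for every }W'\ge0. \tag{8}$$
For $W'\ge0$ we also have
$$F(W')=\int_0^1\operatorname{Tr}\big[W'(\Delta+tW')^{-1}\big]\,dt. \tag{9}$$
Adding a nonnegative potential decreases the inverse, so $F$ is subadditive on nonnegative potentials.

**Lemma 3.** Fix $0<\gamma\le1$. If $\|\Delta w\|_1\le4$ and $\|\nabla w\|^2\le\gamma\ell$, then
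$$\mathbb P\big(|X(w)|>100\sqrt\gamma\,E\big)\le\xi^{-20}.$$

*Proof.* Since $|\nabla G(x,\cdot)|\le1$, we have $|\nabla w|\le4$. For $u=\pm w/\sqrt{\gamma\ell}$ it follows that $\|W\|_1\le2\|\nabla u\|^2\le2$. By (7) and (8) with $W'=0$, we get $\ln\mathbb Ee^{X(u)}\le3\ell$. Apply Markov's inequality at level $30\ell$, and use $30\ell^{3/2}<100E$. ∎

To separate the length scales, define
$$\varphi_i^x=\Big(\frac{i\eta\ell}{2\pi}-g(\cdot-x)\Big)_+,\qquad f_i^x=\varphi_i^x-\varphi_{i-1}^x,\qquad X_i^x=X(f_i^x),\qquad v_i=\frac{(2i-1)\eta^2\ell^2}{4\pi^2}.$$
Here $\varphi_0^x=0$. For $i\ge1$, the function $\varphi_i^x$ is supported within distance $\xi^{i\eta}/4$ of $x$. It is subharmonic away from $x$, so $\Delta\varphi_i^x$ is $\delta_x$ minus a probability measure. Hence $\|\nabla\varphi_i^x\|^2\le\varphi^x_i(x)$, and
$$\|\nabla(G(x,\cdot)-\varphi_K^x)\|^2\le G(x,x)-\frac{K\eta\ell}{2\pi} \tag{10}$$
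whenever $\varphi^x_K$ is supported in $\Lambda$.

**Lemma 4.** Let $0\le J\le K$, and let the discs of radius $\xi^{K\eta}$ about $x$ and $y$ lie in $\Lambda$. If $J>0$, assume $|x-y|\ge\xi^{J\eta}$. For $\beta_i,\beta_i'=O(\ell^{-1/2})$,
$$\ln\mathbb E\exp\Big(\sum_{i\le K}\beta_iX_i^x+\sum_{i\le J}\beta_i'X_i^y\Big)\le\frac12\sum_{i\le K}\beta_i^2v_i+\frac12\sum_{i\le J}\beta_i'^2v_i+o(\ell).$$
Equality holds if $J=0$ and $\beta_1\ge\dots\ge\beta_K\ge0$.

*Proof.* First take $u=\sum_i\beta_if_i^x$, and put $r(z)=1+|z-x|$. Then
$$\|\Delta u\|_1=O(\ell^{-1/2}),\qquad|\nabla u|=O(\ell^{-1/2}/r),\qquad\|\nabla u\|^2=O(1).$$
Between the two level lines defining $f_i^x$, we have $\nabla u=-\beta_i\nabla g(\cdot-x)$. There $W=\beta_i^2(2\pi r)^{-2}\big(1+O(\ell^{-1/2}+r^{-1})\big)$. Summing over these annuli gives
$$\sum_zW(z)\frac{\ln r(z)}{2\pi}=\frac12\sum_i\beta_i^2v_i+O(\sqrt\ell). \tag{11}$$

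*Upper bound.* For $W'\ge0$ put $M=W'^{1/2}GW'^{1/2}$, so that $F(W')=\ln\det(1+M)$. Apply Hadamard's inequality in an orthonormal basis containing $b=(W'/\|W'\|_1)^{1/2}$. This gives
$$F(W')\le\ln(1+\langle b,Mb\rangle)+\operatorname{Tr}M-\langle b,Mb\rangle .$$
The last two terms equal
$$\frac1{2\|W'\|_1}\sum_{z,z'}W'(z)W'(z')\big[G(z,z)+G(z',z')-2G(z,z')\big].$$
The bracket is an effective resistance. By Rayleigh monotonicity it is at most $2g(z-z')$. Therefore
$$F(W')\le\ln(1+\ell\|W'\|_1)+\|W'\|_1\max_{z,z'\in\operatorname{supp}W'}g(z-z').$$
Split $W$ into $O(\sqrt\ell)$ pieces, on each of which $\ln r$ varies by at most $\sqrt\ell$. Subadditivity bounds $F(W)$ by the left side of (11) plus $O(\sqrt\ell\ln\ell)$. Now use (7) and (8).

For two centres, put $u'=\sum_{i\le J}\beta_i'f_i^y$. On the edges meeting the support of $u'$, the sum of $(\nabla u)^2$ is $O(1/\ell)$. By Cauchy–Schwarz, the potential $V$ of $u+u'$ differs from the sum of the two individual potentials $W$ by $O(\ell^{-1/2})$ in $\|\cdot\|_1$. Equation (8) and subadditivity give the claim.

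*Lower bound.* With $\beta_{K+1}=0$, we have $u=\sum_i(\beta_i-\beta_{i+1})\varphi_i^x\ge0$. So $\Delta u\le0$, and hence $V\ge W$, away from $x$. Compare the determinants with row and column $x$ deleted. By Cramer's rule,
$$\frac{\det(\Delta+V)}{\det(\Delta+W)}\ge\frac{(\Delta+W)^{-1}(x,x)}{(\Delta+V)^{-1}(x,x)}\ge\frac{1/5}{e^{2u(x)}G(x,x)}=e^{-O(\sqrt\ell)}.$$
The second inequality holds because all conductances $e^{u(z)+u(z')}$ are at least $1$.

On the disc of radius $r(z)/4$ about $z$, we have $W=O(\ell^{-1}r(z)^{-2})$. The lowest Dirichlet eigenvalue of this disc is of order $r(z)^{-2}$. Restricting to the disc therefore gives, for $z\in\operatorname{supp}W$ and $0\le t\le1$,
$$(\Delta+tW)^{-1}(z,z)\ge\frac{\ln r(z)}{2\pi}-O(1).$$
Insert this into (9), and use (11) and (7). ∎

### B. Extremes

**Lemma 5.**

(a) If $\Lambda$ has scale $0<s<1$, then
$$\mathbb P\Big(\max_\Lambda|\chi|>\big(1-\tfrac{1-s}5\big)E\Big)\le\xi^{-3(1-s)}.$$

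(b) If $B$ has scale $s\ge\frac12$ and $\Lambda=B^+$, then $\max_B\chi\ge(s^{3/2}-C\sqrt\eta)E$ with probability $1-o(1)$.

*Proof.* Define $\lambda_i>0$ by $\frac12\lambda_i^2v_i=2\eta\ell$. By (2),
$$\frac1{\lambda_i}=\frac{3E}{8\ell}\sqrt{(i-\tfrac12)\eta}. \tag{12}$$

(a) In this part $\eta$ is auxiliary and is taken small in terms of $s$. Put $I=3(1-s)$. For $x\in\Lambda$, let $K=K(x)$ be the largest integer such that the disc of radius $2\xi^{K\eta}$ about $x$ lies in $\Lambda$. Take $K=0$ if there is no positive one. By (10) and Lemma 3, outside an event of probability $\xi^{-16}$,
$$\Big|\chi(x)-\sum_{i\le K}X_i^x\Big|\le100\sqrt\eta\,E\qquad\text{for all }x. \tag{13}$$

For $J<K$ put $\Sigma^x_{J,K}=\sum_{J<i\le K}\lambda_iX_i^x$. Choose a net of $O(\xi^{2(s-J\eta)})$ sites such that every $x$ is within distance $\xi^{J\eta}$ of a net point $x'$. For $J=0$ take $x'=x$.

For $i>J$ we have $\|\nabla(f_i^x-f_i^{x'})\|^2=O(1)$. Indeed, annuli of bounded aspect ratio around the truncation radii contribute $O(1)$, and elsewhere the gradients differ by $O(\xi^{J\eta}/r^2)$. Lemma 3, with $\gamma$ small enough, now gives $|\Sigma^x_{J,K}-\Sigma^{x'}_{J,K}|\le\eta\ell$ for all $x$ and $J$, outside probability $O(\xi^{-16})$.

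Lemma 4 gives $\mathbb E\exp(\pm\Sigma^{x'}_{J,K})\le\xi^{2(s-J\eta)+o(1)}$. Apply Markov's inequality and sum over the nets. Outside a total probability of $\xi^{-I}$, we then have (13) and
$$|\Sigma^x_{J,K}|\le\big(4(s-J\eta)+I+2\eta\big)\ell\qquad\text{for all }x\text{ and }J<K(x).$$
With the convention $1/\lambda_0=0$, summation by parts gives
$$\sum_{i\le K}X_i^x=\sum_{J<K}\Big(\frac1{\lambda_{J+1}}-\frac1{\lambda_J}\Big)\Sigma^x_{J,K}.$$
The coefficients are positive. By (12), the absolute value of the sum is at most
$$\frac{3E}8\int_0^s\big(4(s-t)+I+4\eta\big)\,d\sqrt t\le\Big(s^{3/2}+\tfrac98(1-s)\sqrt s+2\eta\Big)E.$$
Since $1-s^{3/2}\ge\frac32(1-s)\sqrt s$, we have $s^{3/2}+\frac98(1-s)\sqrt s\le1-\frac14(1-s)$. Together with (13), this proves (a) for small $\eta$.

(b) Choose $K$ with $s-3\eta<K\eta\le s-2\eta$. By (10) and Lemma 3, estimate (13) holds throughout $B$ with probability $1-o(1)$. Put $u^x=\sum_{i\le K}\lambda_if_i^x\ge0$, and define
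$$A_x=\big\{|\lambda_iX_i^x-4\eta\ell|\le\eta\ell/K\text{ for all }i\le K\big\},\qquad S=\frac1{|B|}\sum_{x\in B}\frac{e^{X(u^x)}}{\mathbb Ee^{X(u^x)}}1_{A_x}.$$
Since the $\lambda_i$ decrease, Lemma 4 gives $\mathbb Ee^{X(u^x)}=\xi^{2K\eta+o(1)}$. In the measure tilted by $e^{X(u^x)}$, it also bounds the mean of $e^{t(\lambda_iX_i^x-4\eta\ell)}$ by $\xi^{2t^2\eta+o(1)}$, for fixed real $t$. Taking $t=\pm1/(4K)$ shows that $A_x$ has tilted probability $1-o(1)$. Thus $\mathbb ES=1-o(1)$.

We now bound $\mathbb ES^2$. For $u\ge0$, expression (6) is an increasing function of the tree edges meeting $\operatorname{supp}u$. Increasing functions of disjoint edge sets are negatively correlated in a uniform spanning tree [10]. Hence the pairs with $|x-y|\ge\xi^{K\eta}$ contribute at most $1$ in total.

For any other pair choose $J<K$ with $\xi^{J\eta}\le|x-y|<\xi^{(J+1)\eta}$, taking $J=0$ if $x=y$. On $A_y$,
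$$\sum_{i>J}\lambda_iX_i^y\le4(K-J)\eta\ell+\eta\ell .$$
Lemma 4 then bounds the expected product of the two summands by $\xi^{2(K-J)\eta+\eta+o(1)}$. Such pairs form a fraction $O(\xi^{2(J+1)\eta-2s})$ of all pairs. Their total contribution is at most $\xi^{-\eta+o(1)}$.

So $\mathbb ES^2\le1+o(1)$, and some $A_x$ occurs with probability $1-o(1)$. On $A_x$, equation (12) gives $\sum_{i\le K}X_i^x\ge(s^{3/2}-C\eta)E$. Now use (13). ∎

## IV. Multi defect pairs

A ground state of (1) has no simple law, because its charges depend on the substrate. We control it by comparison with finitely many test configurations whose charges are deterministic.

Let $B$ have scale $s>0$, and take $\Lambda=B^+$. A set in $B$ is *spread* if its points are at mutual distance at least $c\,\xi^s$, for a fixed $c>0$. Let $Z$ be a spread set of $P=\lceil\eta^{-2}\rceil$ sites. Given $h\in[E,2E]$, put
$$\kappa=\Big\lceil\frac{\pi h}{P\eta\ell}\Big\rceil=O(\sqrt\ell).$$
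For every $Y\subset Z$ with $|Y|\ge(1-\eta)P$,
$$2G(\kappa1_Y)\le h+5\eta E\ \text{ on }\Lambda,\qquad 2G(\kappa1_Y)\ge h-5\eta E\ \text{ on }B. \tag{14}$$
This follows from (5). At a site of $B$, each charge contributes at least $\eta\ell/2\pi-O(1)$ to $G1_Y$. At any site of $\Lambda$, all charges but one contribute at most $\eta\ell/2\pi+O(1)$, and the remaining one contributes at most $s\ell/2\pi$ more.

### A. Counting dislocations

**Lemma 6.** Let the scale $s\le1-30\eta$ of $B$ be a positive multiple of $\eta$. There is a random variable $R_B\ge0$ with
$$\mathbb ER_B\le|B|\,\xi^{-3+s+6\eta}$$
such that every ground state has at most $2\ell+R_B$ dislocations in $B$.

*Proof.* Take $h=E$ and $p=-\kappa1_Z$. Use the test configuration $j_p$ with potential $\psi'=E+\phi_p$. By (14) and Lemma 5(a), outside probability $\xi^{-3(1-s-\eta)}$,
$$\psi'>-E\ \text{ on }\Lambda,\qquad\psi'<E\ \text{ on }B.$$
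Let $(j,\psi)$ satisfy (3). On $\partial\Lambda$ we have $\psi\le E=\psi'$. The set $U=\{\psi>\psi'\}$ contains no positive dislocation, and it contains all negative dislocations of $B$. Lemma 1, with the roles of the pairs exchanged, gives $\sum_Uq\ge-\kappa P\ge-\ell$. So $B$ has at most $\ell$ negative dislocations. Positive ones are treated by symmetry.

Call a box *bad* if some ground state has more than $2\ell$ dislocations in it. We have shown that a box of scale $s'\le s$ is bad with probability at most $2\xi^{-3(1-s'-\eta)}$. A single site is never bad.

Partition $B$ into nested boxes of scales $s-\eta,s-2\eta,\dots,0$. Each site lies in a largest box that is not bad. This box is either $B$ or has a bad parent. We may therefore take $R_B$ to be $2\ell$ times the number of boxes with a bad parent. Summing over the parent scale $s'$,
$$\mathbb ER_B\le16\,\ell\,|B|\sum_{s'}\xi^{-2(s'-\eta)}\,\xi^{-3(1-s'-\eta)}\le|B|\,\xi^{-3+s+6\eta}.\qquad∎$$

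### B. Control from finitely many sites

The next lemma shows that a lower bound for $\psi$ at $P$ sites controls $\psi$ in the whole box, whatever happens outside $B^+$.

**Lemma 7.** Let $Z\subset B$ be a deterministic spread set of $P$ sites, and let $C$ be a sufficiently large constant.

(a) Suppose $s\ge\frac12$, $0\le t\le E$ and $t/E+s^{3/2}\ge1+C\sqrt\eta$. With probability $1-o(1)$, every ground state with a potential satisfying $\psi\ge t$ on $Z$ has a dislocation in $B^+$.

(b) Suppose $s\le1-C\sqrt\eta$. Outside probability $O(\xi^{-3(1-s-\eta)})$, no ground state with a potential satisfying $\psi\ge0$ on $Z$ has a positive dislocation in $B$.

*Proof.* In (b) put $t=0$. Take $h=E+t$. For $Y\subset Z$ with $|Y|\ge(1-\eta)P$, define
$$\psi_Y=\phi_{\kappa1_Y}-E-105\sqrt\eta\,E,\qquad\chi_Y=\chi_{\kappa1_Y}.$$
By (14),
$$\psi_Y\le t+\chi_Y-100\sqrt\eta\,E\ \text{ on }\Lambda,\qquad\psi_Y\ge t+\chi_Y-110\sqrt\eta\,E\ \text{ on }B. \tag{15}$$

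For $Y'\subset Z$ with $|Y'|>\eta P$, the function $w=|Y'|^{-1}\sum_{z\in Y'}G(z,\cdot)$ satisfies, by (5),
$$\|\nabla w\|^2\le\frac{\eta\ell}{2\pi}+\frac{s\ell}{2\pi|Y'|}+O(1)\le\eta\ell .$$
Apply Lemma 3 to each such $Y'$. Outside probability $2^P\xi^{-20}$, at most $\eta P$ sites of $Z$ have $\chi_Z>100\sqrt\eta\,E$.

Let $Y$ consist of the remaining sites. Removing positive charges lowers the potential, by Lemma 2. Hence $\psi_Y\le\psi_Z\le t\le\psi$ on $Y$. Also $\psi_Y<-E\le\psi$ on $\partial\Lambda$.

The set $U=\{\psi_Y>\psi\}$ thus contains no test charge. If it is nonempty, the strict case of Lemma 1 gives $\sum_Uq<0$. We conclude that
$$U=\emptyset,\quad\text{or }U\text{ contains a negative dislocation, at which }\psi_Y>\psi=E. \tag{16}$$

Although $Y$ is random, it has at most $2^P$ possible values. We can therefore apply Lemma 5 to all the fields $\chi_Y$ at once.

In case (a), Lemma 5(b) and (15) give $\max_B\psi_Y>E$. So $U\ne\emptyset$, and (16) produces a dislocation.

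In case (b), Lemma 5(a) and (15) give $\psi_Y<E$ on $\Lambda$ and $\psi_Y>-E$ on $B$. By (16), $U=\emptyset$. Thus $\psi>-E$ on $B$, which excludes positive dislocations there. ∎

### C. Density

*Proof of Theorem 1.* Average Lemma 6 over all translates of $B$. This gives
$$\rho\le8\ell\,\xi^{-2s}+\xi^{-3+s+6\eta}.$$
Taking $\eta$ small and $s\ge1-31\eta$ shows that $\rho\le\xi^{-2+o(1)}$.

For the lower bound, fix $0<\varepsilon'\le\varepsilon$. Take $s=1+\varepsilon'/2$, with $\eta$ small in terms of $\varepsilon'$, and fix a spread set of $2P$ sites in $B$. Every potential is nonnegative on $P$ of these sites or nonpositive on $P$ of them. Apply Lemma 7(a) with $t=0$, and its version with reversed signs, to every subset of $P$ sites.

With probability $1-o(1)$, every ground state then has a dislocation in $B^+$, whose side is less than $\xi^{1+\varepsilon'}$. Averaging over translates gives $\rho\ge\frac12\xi^{-2-2\varepsilon'}$, and $\varepsilon'$ is arbitrary.

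Finally, for core energies $E<E'$, adding the two optimality inequalities gives $\|q_E\|_1\ge\|q_{E'}\|_1$. Positivity of the density at large core energy therefore implies it at every core energy. ∎

### D. Unbinding

*Proof of Theorem 2.* We first count dislocations with a partner of opposite sign closer than $\xi^{1-\varepsilon}$. Take $\eta$ small, and let $s\in(1-\varepsilon,1-\varepsilon+\eta]$ be a multiple of $\eta$.

Apply Lemma 7(b) to the subsets of $2P$ spread sites, with both signs, as above. The probability that some ground state has dislocations of both signs in $B$ is then $O(\xi^{-3(1-s-\eta)})$. Each close pair lies in at least $|B|/4$ translates of $B$. By Lemma 6, the mean density in question is at most
$$\frac4{|B|}\Big(2\ell\cdot O(\xi^{-3(1-s-\eta)})+\mathbb ER_B\Big)=O(\xi^{-2-\varepsilon+7\eta}).$$

We next count dislocations with no partner within $\xi^{1+\varepsilon}$. Take $s=1+\varepsilon-2\eta$, so that $B^+$ has diameter less than $\xi^{1+\varepsilon}$. Use the test potential $\psi'=\phi_p-E$, with $p=\lceil\ell\rceil\delta_z$ and $z\in B$.

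By (5), $2Gp\ge\eta\ell^2/4$ on $B$, which is much larger than $E$. By Lemma 3, $\max|\chi_p|\le100E$ outside probability $\xi^{-16}$. In that case $U=\{\psi'>\psi\}$ contains $B$, and Lemma 1 gives $\sum_Uq\le\lceil\ell\rceil$.

If $B$ contains a positive dislocation without a partner, then $B^+$ contains no negative one. So $B$ has at most $\lceil\ell\rceil$ positive dislocations. By symmetry and averaging, the mean density of dislocations without a partner is at most $\xi^{-2-2\varepsilon+5\eta}$.

Since $\eta$ is arbitrary, the two bounds and Theorem 1 prove the claim. ∎

### E. Screening

*Proof of Theorem 3.* Let $\psi^+$ be the largest potential. Its law is translation invariant. Fix $0<\delta<1$, and put $t=\delta E$ and $s=1-\delta/3$. Then $t/E+s^{3/2}\ge1+\delta/2$. Choose $\eta$ so small that Lemma 7(a) applies and $s+\eta<1$.

Select a ground state uniformly at random. By Theorem 1, it has a dislocation in $B^+$ with probability at most $|B^+|\rho=o(1)$.

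Fix $Q>P$ and a spread set of $Q$ sites in $B$. Apply Lemma 7(a) to each subset of $P$ sites. With probability $1-o(1)$, fewer than $P$ of the $Q$ sites then have $\psi^+\ge t$. Translation invariance gives
$$\mathbb P(\psi^+(x)\ge\delta E)\le P/Q+o(1).$$
Here $Q$ and $\delta$ are arbitrary. The smallest potential obeys the symmetric estimate. Since $|\psi|\le E$, it follows that $\mathbb E\max_\psi|\psi(x)|=o(E)$. Equation (4) completes the proof. ∎

## V. Related models

The multi-defect problem was studied numerically for the SOS model in [1], for a matching model in [4], and for the fully-packed loop model in [5]. These works report exponential or stretched exponential densities over the accessible core energies, together with screening. For the SOS model, Theorem 1 fixes the asymptotic parameters at $\alpha=2/3$ and $E_0=1/(3\pi)$.

Equation (2) can be written $E_c=(0.448\ldots\times\ln\xi)^{3/2}$. This is close to the coefficient $0.47\pm0.02$ found in [1] for the crossover core energy as a function of $\ln L$. That paper also fits the cost of an extra pair by a line of slope $4.35$ in $E_c$. The quantity defined here is at most $4E_c$ by (3) and (4), so the conventions must differ, and we do not compare the slopes.

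Zeng, Leath and Fisher [3] explained the gain of order $\ln^{3/2}L$ for one optimized pair by a heuristic optimization, scale by scale. Le Doussal and Giamarchi [6] predicted $\ln\xi\propto E_c^{2/3}$ from a random stress approximation. Their estimate uses a linearized flow equation, which amounts to a first-moment count and neglects the interaction between dislocations. With the variance $\sum_{i\le1/\eta}v_i=\ell^2/4\pi^2$ of Section III, that count would give $\ln\xi=(\pi E_c)^{2/3}$. The true value is larger by the factor $3^{2/3}/2$. We know of no earlier proof of the density law or of unbinding.

Several of our tools are known. The tiling in Lemma 2 is due, in this form, to de Jong and Shokrieh [8]. The shift by $2Gp$ is the statistical symmetry used in [3]. Lemma 5 adapts methods for branching random walks with decreasing variance [11] and Kistler's multiscale second moment method [12]. The passage from one defect to the interacting gas is made in Lemmas 6 and 7. They use only condition (3) inside $B^+$, so they hold for arbitrary boundary conditions, including ones chosen as a function of the substrate.

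In summary, dislocations are present in the ground state at every core energy. For large $E_c$, a single length $\xi$ gives both their mean spacing and the distance between opposite charges, and an inserted pair costs only its two core energies to leading order. These results concern zero temperature and the leading order of $\ln\rho$. Positive temperature and exponential decay of correlations beyond $\xi$ are not treated here.
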